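\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\po}{\partial\Omega}
\newcommand{\Ho}{\mathring H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Boundedness of the Hessian of a biharmonic function without convexity, and its analogue for real powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $(-\Delta)^s$ in a bounded open set subject only to an exterior $C^{1,\rm Dini}$ condition. We prove the optimal $C^s$ estimate for $1<s\le2$ in all dimensions, and for further orders in dimensions two, three and four. For $s=2$ this means that the Hessian of the solution is bounded, and the Dini condition is then sharp.
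\end{abstract}

\section{Introduction}

A solution of the Dirichlet problem for the Laplacian has a bounded gradient as soon as the domain can be uniformly touched from outside by surfaces of class $C^{1,\rm Dini}$. The same condition yields the $C^s$ estimate for $(-\Delta)^s$, $0<s<1$ (see \cite{Gr}, and also \cite{RS1}, \cite{GR}). These results rest on the maximum principle, which fails in general for $s>1$ (see \cite{AJS}). Mayboroda and Maz'ya \cite{MM} nevertheless proved that for $s=2$ the Hessian is bounded if the domain is convex. Our purpose is to free their theorem from convexity and from the restriction to order four.

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded open set, $d(x)={\rm dist}(x,\po)$, and let $\Ho^s(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^s(\RR^n)$. We deal with the variational solution of
\begin{equation}\label{bvp}
(-\Delta)^su=f\ \text{ in }\Omega,\qquad u\in\Ho^s(\Omega),
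\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. Our only geometric hypothesis is that for every $Q\in\po$ there is a unit vector $\nu_Q$ such that
\begin{equation}\label{ext}
(x-Q)\cdot\nu_Q\ge-|x-Q|\,\beta(|x-Q|)\ \text{ for }x\in\overline\Omega,
\qquad \int_0^1\beta(r)\,\frac{dr}r<\infty,
\end{equation}
with a fixed nondecreasing function $\beta\ge0$. Convex domains correspond to $\beta=0$, and the uniform exterior ball condition to $\beta(r)=Cr$. Domains of class $C^{1,\rm Dini}$ and their finite intersections are included as well. The set $\Omega$ need not be Lipschitz and may have outward cusps.

For integer $s$ we understand $C^s$ as the space of functions with bounded weak derivatives up to order $s$. The main result reads as follows.

\begin{theorem}\label{t1}
Assume that
\begin{equation}\label{range}
\begin{array}{ll}
1<s\le2,\ n\ge2;\qquad&\text{or}\quad 1<s\le3,\ n=3;\\[2pt]
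\text{or}\quad s>1,\ n=2;\qquad&\text{or}\quad (s,n)=(4,3),\ (3,4).
\end{array}
\end{equation}
Let $\Omega$ satisfy \eqref{ext} and let $f\in L^p(\Omega)$, $p>\max\{1,n/s\}$. Then the solution of \eqref{bvp} satisfies
\begin{equation}\label{main}
\|u\|_{C^s(\RR^n)}+\|u/d^s\|_{L^\infty(\Omega)}\le C\|f\|_{L^p(\Omega)},
\end{equation}
where $C$ depends only on $n,s,p,\beta$ and ${\rm diam}\,\Omega$. Moreover, for every $Q\in\po$ there is a number $a_Q$ such that
\begin{equation}\label{taylor}
u(x)=a_Q\big((x-Q)\cdot\nu_Q\big)_+^s+o(|x-Q|^s)\quad\text{as }x\to Q.
\end{equation}
In particular, for the biharmonic equation in any dimension, $|\nabla^2u|\in L^\infty(\Omega)$ and $u$ has a second order Taylor expansion at every boundary point.
\end{theorem}

For an integer $s=m\ge2$, condition \eqref{range} says that $(m-2)(n-2)\le2$. In this case there is a local version, which contains Theorem 1.1 of \cite{MM} when $m=2$ and $\beta=0$. We write $B_r(Q)$ for the ball of radius $r$ about $Q$, and $B_r$ when the center is the origin $O$.

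\begin{theorem}\label{t2}
Let $m\ge2$ be an integer with $(m-2)(n-2)\le2$. There are $\eps_0,C>0$, depending only on $m$ and $n$, with the following property. Suppose that $\Omega$ satisfies \eqref{ext}, $O\in\po$, and $\int_0^{e^{10}R}\beta(r)\,dr/r<\eps_0$. If $u\in\Ho^m(\Omega)$ and $\Delta^mu=0$ in $\Omega\cap B_{5R}$, then
\[
|\nabla^mu(x)|\le\frac C{R^m}\Big(\frac1{R^n}\int_{B_{5R}\setminus B_{R/2}}|u|^2\,dy\Big)^{1/2},\qquad x\in\Omega\cap B_{R/5}.
\]
\end{theorem}

Let us recall the earlier results. Kozlov and Maz'ya \cite{KM} proved that $\nabla^mu$ is bounded in planar convex domains. For biharmonic functions in convex domains of any dimension, Shen \cite{Sh} obtained estimates just below the endpoint that was reached in \cite{MM}. Zhuge \cite{Zh} perturbed the theorem of \cite{MM} to quasiconvex domains with an interior density condition. This gives $\nabla^2u\in L^q$ for finite $q$, but not for $q=\infty$. For noninteger $s>1$ the behavior $d^s$ is known in smooth domains from the work of Grubb \cite{Gb}. As far as we know, Theorem \ref{t1} is new for $s=2$ already under the exterior ball condition, and for noninteger $s$ already in convex domains.

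For integer orders the convergence of the integral in \eqref{ext} cannot be relaxed. This follows from the asymptotic formula of \cite{KM}. Suppose $\varphi(0)=0$, and $\sup_{|y'|<r}|\nabla\varphi|$ is small and belongs to $L^2((0,1),dr/r)$. Then $\Delta^mu=0$ has a local variational solution in $\{x_n>\varphi(x')\}$, with zero Dirichlet data on the graph, such that
\[
u(0,x_n)\asymp x_n^m\exp\Big(-c\int_{x_n<|y'|<1}\varphi(y')\,|y'|^{-n}dy'\Big),\qquad c>0,\quad x_n\to0.
\]
Given a concave modulus $\beta$ for which the integral in \eqref{ext} diverges, take for $-\varphi(x')$ a small multiple of $\int_0^{|x'|}\min\{\beta(r),1/\log(e^2/r)\}\,dr$. The inequality in \eqref{ext} then holds near $O$, while $u(0,x_n)/x_n^m\to\infty$.

We do not determine all pairs $(s,n)$ for which \eqref{main} holds. Condition \eqref{range} is used only to prove an inequality on the hemisphere, Lemma \ref{key}, and both theorems hold whenever $s>1$ and that inequality is true. It is false for $(s,n)=(3,5)$.

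From \cite{MM} we take the logarithmic coordinates, the weight $|x|^{-n}$, and the plan of combining a Rellich multiplier with a step-like weight. Separating the imaginary part of a Mellin symbol is a familiar device in the theory of conical points \cite{KMR}; for Mellin symbols in weighted inequalities of fractional order see \cite{Ei}. One-sided variations of the solution were used in place of integration by parts in \cite{Sa} and \cite{RS2}. The new ingredients are a positivity formula for the imaginary part of the symbol (Section 2), an endpoint estimate that survives summable perturbations of the dilation field (Section 3), and a dichotomy between thin and thick scales that makes interior assumptions unnecessary (Section 4).

\section{Global estimates: part I}

Let $r=|x|$, $\omega=x/r$, $t=\log r^{-1}$. We identify $\RR^n\setminus\{O\}$ with the cylinder $Z=\RR\times S$, $S=S^{n-1}$. The norm of $H^a(Z)$ is denoted by $\|\cdot\|_a$, and the pairing with respect to $dt\,d\omega$ by $\langle\cdot,\cdot\rangle$.

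Let $H^a[\eps]$ consist of the elements of $H^a(S)$ supported in $\{\omega_n\ge-\eps\}$. Smooth functions supported in the open hemisphere $S_+=\{\omega_n>0\}$ are dense in $H^a[0]$. If $\phi=\sum\phi_k$ is the expansion in spherical harmonics and $q=(q_k)$ is a sequence, we put
\[
q[\phi]=\sum_kq_k\|\phi_k\|^2_{L^2(S)}.
\]

For $s>0$ and $|{\rm Re}\,\mu|<n/2+s$, the classical formula for the Fourier transform of homogeneous functions gives, outside the origin,
\begin{equation}\label{mellin}
(-\Delta)^s\big(r^{s-n/2+\mu}\phi_k\big)=\ell^s_k(\mu)\,r^{-s-n/2+\mu}\phi_k,
\end{equation}
where
\[
\ell_k^s(\mu)=\gamma_s(k+\tfrac n2+\mu)\,\gamma_s(k+\tfrac n2-\mu),\qquad
\gamma_s(z)=2^s\,\frac{\Gamma((z+s)/2)}{\Gamma((z-s)/2)}.
\]
We omit the superscript when it equals $s$. For $|\sigma|\le n/2$ define $L_\sigma$ by
\[
(-\Delta)^s(r^{s-n/2+\sigma}v)=r^{-s-n/2+\sigma}L_\sigma v.
\]
Thus $L_\sigma=e^{\sigma t}L_0e^{-\sigma t}=L_{-\sigma}^*$, and $L_\sigma$ multiplies $e^{-i\tau t}\phi_k$ by $\ell_k(\sigma+i\tau)$. Off the diagonal its kernel is
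\begin{equation}\label{kernel}
e^{\sigma(t-t')}K(t-t',\omega\cdot\omega'),\qquad
K(t,y)=\frac{4^s\Gamma(n/2+s)}{\pi^{n/2}\Gamma(-s)}\,(2\cosh t-2y)^{-n/2-s}.
\end{equation}
The central object is
\[
M_k(\sigma,\tau)=-\tau^{-1}\im\ell_k(\sigma+i\tau),\qquad M_k(\sigma,0)=-\ell_k'(\sigma).
\]
Put $\Lambda=(1+k^2+\tau^2)^{1/2}$. By Stirling's formula $\gamma_s(z)=z^s(1+O(1/z))$ for $|\arg z|\le3\pi/4$. Hence, uniformly in $|\sigma|\le n/2$,
\begin{equation}\label{asym}
\begin{gathered}
\ell_k(\sigma+i\tau)=\Lambda^{2s}+O(\Lambda^{2s-1}),\qquad
\partial_\mu^j\ell_k(\sigma+i\tau)=O(\Lambda^{2s-j}),\\
M_k(\sigma,\tau)=2s\sigma\Lambda^{2s-2}+O(\Lambda^{2s-3}).
\end{gathered}
\end{equation}
To see the last relation, note that for large $\Lambda$ the argument of $\ell_k(\sigma+i\tau)$ equals $\int_{-\sigma}^\sigma\im(\gamma_s'/\gamma_s)(k+\frac n2+y+i\tau)\,dy$. The function $\gamma_s'/\gamma_s-s/z$ is $O(z^{-2})$ and is real on the real axis, so its imaginary part is $O(|\tau|\Lambda^{-3})$.

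\begin{lemma}\label{hardy}
Let $s>0$. Then $\ell(i\tau)[\phi]\ge c\,\Lambda^{2s}[\phi]$ for all $\tau\in\RR$ and $\phi\in H^s[1/2]$.
\end{lemma}

\begin{proof}
We have $\ell_k(i\tau)=|\gamma_s(k+n/2+i\tau)|^2\ge0$, and $\ell_k(i\tau)\ge\Lambda^{2s}/2$ for $k\ge k_0$. On $\{\omega_n<-1/2\}$ the sums $\sum_{k<k_0}\phi_k$ and $\sum_{k\ge k_0}\phi_k$ cancel. The first lies in a finite-dimensional space of analytic functions. Therefore its $L^2(S)$ norm is at most a constant times that of the second, and the claim follows.
\end{proof}

By Plancherel's theorem, $L_0$ is coercive in $H^s(Z)$ on functions supported in $\{\omega_n\ge-1/2\}$. Consequently, if $D$ is a bounded open subset of this cone and $\cO$ is its image in $Z$, the map $u\mapsto r^{n/2-s}u$ is an isomorphism of $\Ho^s(D)$ onto $\Ho^s(\cO)$, the closure of $C_0^\infty(\cO)$ in $H^s(Z)$.

\begin{lemma}\label{ground}
Let $s>0$. Then $\ell^s(n/2)[\phi]\ge0$ for $\phi\in H^s[0]$. Equality can hold only for multiples of $\psi=(\omega_n)_+^s$.
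\end{lemma}

\begin{proof}
By \eqref{asym}, the form $\ell(\sigma)$ on $H^s[0]$ has a lowest eigenvalue, which is continuous in $\sigma$. It is positive at $\sigma=0$. Suppose that it first vanishes at $\sigma\in(0,n/2]$, and let $\phi\ne0$ be a null vector. It suffices to show that $\sigma=n/2$ and $\phi=c\psi$.

The function $u=r^\lambda\phi$, $\lambda=s-n/2+\sigma$, satisfies $(-\Delta)^su=0$ in $\RR^n_+=\{x_n>0\}$. Let $\zeta\in C_0^\infty(\RR^n)$ equal $1$ near $O$. Since $\sigma>0$, we have $\zeta u\in\Ho^s(\RR^n_+)$. In $\RR^n_+$, $(-\Delta)^s(\zeta u)$ coincides with $[(-\Delta)^s,\zeta]u\in H^{1-s}(\RR^n)$. Tangential difference quotients give $\partial_i(\zeta u)\in\Ho^s(\RR^n_+)$ for $i<n$.

Hence $\partial_iu=r^{\lambda-1}\phi^i$ with $\phi^i\in H^s[0]$, and $e^{(1-\sigma)t}\phi^i$ is square integrable over $t>0$. If $\sigma\le1$, this forces $\phi^i=0$. If $\sigma>1$, then $\phi^i$ is a null vector of $\ell(\sigma-1)$, and again $\phi^i=0$. Thus $u=c(x_n)_+^\lambda$, and $\lambda>s-1/2$ because $\phi\in H^s(S)$. Finally,
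\[
(-\Delta)^s(x_n)_+^\lambda=\pi^{-1}\Gamma(1+\lambda)\Gamma(2s-\lambda)\sin\big(\pi(s-\lambda)\big)\,x_n^{\lambda-2s}\quad\text{in }\RR^n_+,
\]
so that $\lambda=s$.
\end{proof}

\begin{lemma}\label{key}
Assume \eqref{range}. Then $M(n/2,\tau)[\phi]>0$ for every $\tau\in\RR$ and every nonzero $\phi\in H^{s-1}[0]$.
\end{lemma}

\begin{proof}
Put $WF(\mu)=(F(\mu+1)-F(\mu-1))/(4\mu)$. From $\gamma_s(z\pm1)=(z-1\pm s)\gamma_{s-1}(z)$ we get
\begin{equation}\label{rec}
W\ell_k^s=-s\,\ell_k^{s-1}.
\end{equation}

\emph{The case $n=2$.} At $\mu=i\tau$, \eqref{rec} reads $M_k(1,\tau)=2s\,\ell_k^{s-1}(i\tau)$, and Lemma \ref{hardy} applies.

\emph{The cases $s\le2$, and $2<s\le3$, $n=3$.} Let $\sigma=n/2$. For even holomorphic $F$, real on the real axis, set
\[
J_1F=-\tau^{-1}\im F(\sigma+i\tau)+n\,WF(\sigma),\qquad
J_2F=J_1F-n(1+\tau^2)W^2F(\sigma).
\]
We use $J_2$ only for $n=3$. The functional $J_1$ annihilates $1$ and $\mu^2$, and $J_1\mu^4=2n(1+\tau^2)$. Since $W^2\mu^4=2$, the functional $J_2$ annihilates $1,\mu^2,\mu^4$. By \eqref{rec},
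\begin{align*}
M_k(\sigma,\tau)&=ns\,\ell_k^{s-1}(\sigma)+J_1\ell_k&&(s>1),\\
M_k(\sigma,\tau)&=ns\,\ell_k^{s-1}(\sigma)+ns(s-1)(1+\tau^2)\,\ell_k^{s-2}(\sigma)+J_2\ell_k&&(s>2).
\end{align*}
In view of Lemma \ref{ground}, it is enough to prove that $J_1\ell_k>0$ for all $k$ in the first case, and $J_2\ell_k>0$ in the second. For $s=2$ we have $J_1\ell_k=J_1\mu^4>0$. For $s=n=3$ we have $J_2\ell_k=-J_2\mu^6=3(1+\tau^2)(4+3\tau^2)$.

Now let $m-1<s<m$, where $m=2$ or $3$. Denote by $K_k(t)$ the eigenvalue of the kernel $K(t,\omega\cdot\omega')$ on harmonics of degree $k$. All Taylor coefficients of $K$ in $y$ have the sign of $\Gamma(-s)$. The kernels $(\omega\cdot\omega')^j$ are positive semidefinite, and strictly positive on harmonics of degree $j$. Hence $(-1)^mK_k(t)>0$. Also, $K_k=O(|t|^{-1-2s})$ near $0$ and $K_k=O(e^{-(n/2+s)|t|})$ at infinity.

The distribution whose Fourier transform is $\ell_k(i\tau)$ agrees with $K_k$ for $t\ne0$. Its product with $t^{2m}$ is the integrable function $t^{2m}K_k$: no term supported at $0$ can occur, because $\partial_\mu^{2m}\ell_k(i\tau)\to0$ as $\tau\to\infty$. Therefore
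\[
\partial_\mu^{2m}\ell_k(\mu)=\int_\RR t^{2m}\cosh(\mu t)K_k(t)\,dt,\qquad|{\rm Re}\,\mu|<n/2+s.
\]
Integrate $2m$ times in $\mu$. Since $J_{m-1}$ annihilates even polynomials of degree less than $2m$ and involves only points of this strip, we obtain
\begin{equation}\label{repr}
J_{m-1}\ell_k=\int_\RR J_{m-1}(\cosh\mu t)\,K_k(t)\,dt.
\end{equation}
For $t\ne0$,
\[
J_1(\cosh\mu t)=\sinh(\sigma t)\Big(\sinh t-\frac{\sin\tau t}\tau\Big)>0,
\]
which settles $1<s<2$.

Let $n=3$, $t>0$ and $y=\cosh t-1$. We have $t-\tau^{-1}\sin\tau t\le\tau^2t^3/6\le\tau^2(\sinh t-t)$. Comparison of Taylor coefficients gives $3\sinh t\le(3+y)t$, that is, $\sinh t-t\le y\sinh t/(3+y)$. Furthermore, $\sinh(3t/2)=(3+2y)\sinh(t/2)$, and at $\mu=3/2$
\[
3W^2(\cosh\mu t)=\frac{\sinh t}{10}\Big(\sinh\frac{5t}2-5\sinh\frac t2\Big)=\frac{y(5+2y)}5\,\sinh t\,\sinh\frac t2 .
\]
It follows that
\[
J_2(\cosh\mu t)\le(1+\tau^2)\,y\,\sinh t\,\sinh\frac t2\,\Big(\frac{3+2y}{3+y}-\frac{5+2y}5\Big)<0.
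\]
As $K_k<0$ for $2<s<3$, \eqref{repr} gives $J_2\ell_k>0$.

\emph{The cases $(s,n)=(3,4)$ and $(4,3)$.} For integer $s$,
\[
\ell_k^s(\mu)=\prod_{j=0}^{s-1}\big((k+\tfrac n2-1)^2-(\mu+s-1-2j)^2\big).
\]
Abbreviate $\ell^a(n/2)$ to $\ell^a$. Multiplying out, we find, respectively,
\begin{align*}
\tfrac1{12}M(2,\tau)&=q+2\tau^2\ell^1+\tau^4+\tfrac12,\qquad q=\ell^2+2\ell^1-\tfrac32,\\
\tfrac1{12}M(\tfrac32,\tau)&=q+3\tau^2\ell^2+(7\tau^2+3\tau^4)\ell^1+\tau^6+(6\tau^4-7\tau^2+3),\\
&\hspace{14em} q=\ell^3+3\ell^2+4\ell^1-15.
\end{align*}
The polynomial $6\tau^4-7\tau^2+3$ is positive. By Lemma \ref{ground} it remains to show that $q[\phi]\ge0$ for $\phi\in C_0^\infty(S_+)$. Axisymmetric functions and those orthogonal to them can be treated separately. For the latter, the odd reflection is orthogonal to harmonics of degree at most $1$. Hence $\ell^1[\phi]\ge(n+1)\|\phi\|_{L^2}^2$, which suffices.

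If $\phi$ is axisymmetric, reflect it evenly for $s=3$ and oddly for $s=4$. This doubles $q[\phi]$, because $q$ is a differential operator. The extension equals $\sum c_kY_k$, where $Y_k$ are the normalized zonal harmonics, $k=k_0,k_0+2,\dots$, and $k_0=s-3$. Its value (for $s=3$) or its derivative (for $s=4$) on the equator gives $\sum c_ke_k=0$. Here $e_k^2=1$ for $s=3$, while $e_k^2=(2k+1)P_k'(0)^2\le2k(k+1)$ for $s=4$, with $P_k$ the Legendre polynomial. By the Cauchy--Schwarz inequality it is enough to check that $q_k>0$ for $k>k_0$ and
\[
\sum_{k>k_0}e_k^2/q_k\le e_{k_0}^2/|q_{k_0}|.
\]
Note that $5^{-4}+7^{-4}+\dots<0.003$.

For $s=3$ we have $q_k=(k+1)^4-8(k+1)^2-\frac12$. Thus $q_0=-\frac{15}2$, $q_2=\frac{17}2$, and $q_k\ge\frac23(k+1)^4$ for $k\ge4$. The sum is less than $\frac2{17}+0.005<\frac2{15}$.

For $s=4$ we have $q_k=z^3-11z^2+10z-23$, $z=k(k+1)$. Thus $q_1=-39$, $q_3=241$, and $q_k\ge\frac35z^3$ for $k\ge5$, while $e_1^2=3$ and $e_3^2=\frac{63}4$. The sum is less than $\frac{63}{964}+0.01<\frac1{13}$.
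\end{proof}

For $(s,n)=(3,5)$ and $\phi=(\omega_n)_+^2$ one finds $M(5/2,0)[\phi]=-20\|\phi\|_{L^2}^2$. This is the failure mentioned in the Introduction. From now on we use only $s>1$ and the conclusion of Lemma \ref{key}.

\begin{lemma}\label{stable}
Given $\sigma_0\in(0,n/2)$, there are $\eps_1\in(0,1/2)$ and $c,C>0$ such that, for $\sigma_0\le\sigma\le n/2$, $\tau\in\RR$ and $0\le\eps\le\eps_1$,
\begin{align}
M(\sigma,\tau)[\phi]&\ge c\,\Lambda^{2s-2}[\phi],&&\phi\in H^{s-1}[\eps_1],\label{H1}\\
\ell(\sigma)[\phi]&\ge c\,(n/2-\sigma)\|\phi\|^2_{L^2(S)}-C\eps\|\phi\|^2_{H^s(S)},&&\phi\in H^s[\eps].\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $M(\sigma,\tau)$ is positive on $H^{s-1}[0]\setminus\{0\}$ for all $\tau$ and all $\sigma$ in a compact set $I\subset(0,n/2]$. We claim that \eqref{H1} then holds for $\sigma\in I$. For large $|\tau|$ this follows from \eqref{asym}. If it failed for bounded $\tau$, there would be convergent sequences $\sigma_j,\tau_j$ and unit vectors $\phi^j\in H^{s-1}[1/j]$ with $M(\sigma_j,\tau_j)[\phi^j]\le1/j$. Since $M_k\ge c\Lambda^{2s-2}$ for large $k$, a weak limit of the $\phi^j$ is nonzero. By Fatou's lemma the limiting form is nonpositive on it, a contradiction.

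Taking $I=\{n/2\}$, we get $M(n/2,\tau)[\phi]\ge c\|\phi\|_{L^2}^2$. For $\phi\in C_0^\infty(S_+)$ the function
\[
-\im\ell(\sigma+i\tau)[\phi]-(2c/n)\,\sigma\tau\|\phi\|_{L^2}^2
\]
is harmonic and of polynomial growth in the half-strip $0<\sigma<n/2$, $\tau>0$. It vanishes for $\sigma=0$ and for $\tau=0$, and is nonnegative for $\sigma=n/2$. By the Phragm\'en--Lindel\"of principle it is nonnegative. By density we may now take $I=[\sigma_0,n/2]$, and \eqref{H1} is proved.

As $\ell'(\sigma)=-M(\sigma,0)$, it suffices to prove \eqref{H2} for $\sigma=n/2$. The operator $A$ with eigenvalues $\ell_k(n/2)$ differs from $(1-\Delta_S)^s$ by a symmetric operator bounded from $H^s$ to $H^{1-s}$. Hence $AY+Y^*A$ is bounded from $H^s$ to $H^{-s}$ for the vector field $Y=\nabla_S\omega_n$. In time $2\eps$ the flow of $Y$ carries $H^s[\eps]$ into $H^s[0]$, and it changes the form by $O(\eps\|\phi\|_{H^s}^2)$. Lemma \ref{ground} completes the proof.
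\end{proof}

\section{Global estimates: part II}

In what follows, solutions are real-valued. Fix $\chi\in C_0^\infty(-1,1)$ such that the functions $\chi_j(t)=\chi(t-j)$ satisfy $\sum_j\chi_j^2=1$. Put $Z_j=\{|t-j|\le1\}$ and
\[
\|g\|_{a,1}=\sum_j\|\chi_jg\|_a,\qquad\|v\|_{a,\infty}=\sup_j\|\chi_jv\|_a .
\]
Recall that $\|v\|_a^2\asymp\sum_j\|\chi_jv\|_a^2$.

The operator $L_\sigma$ is invariant under shifts in $t$, and locally it is a pseudodifferential operator of order $2s$. By \eqref{kernel},
\begin{equation}\label{decay}
\|\chi_iL_\sigma\chi_j\|_{H^a\to H^{a-2s}}\le Ce^{\sigma(i-j)-(n/2+s)|i-j|}\le Ce^{-s|i-j|}.
\end{equation}
For $|i-j|\ge3$ this bound holds between any two Sobolev spaces, and for $|i-j|\le2$ the usual calculus applies. Thus $L_\sigma-L_{-\sigma}$ and the commutator of $L_\sigma$ with a function have order $2s-1$, and the commutator with a vector field has order $2s$. They obey the corresponding versions of \eqref{decay}, with the $C^N$ norm of the function or field as a factor. Here $N=N(n,s)$ is fixed and large.

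We shall use the truncated weights $\Phi_T(t)=e^{\eta(T+h(t-T))}$, where $h$ is smooth, $0\le h'\le1$, $h(t)=t$ for $t\le-2$, and $h=-1$ for $t\ge0$. They satisfy
\[
|\Phi_T(t)/\Phi_T(t')-1|\le\eta|t-t'|e^{\eta(t-t')_+}.
\]
Let $\sigma,\eta\ge0$, $\sigma+\eta\le n/2$, and $E=\Phi_TL_\sigma\Phi_T^{-1}-L_\sigma$. Since $s>1$, the preceding remarks give, uniformly in $T$,
\begin{equation}\label{E}
\|\chi_iE\chi_j\|_{H^a\to H^{a+1-2s}}\le C\eta\,e^{-|i-j|},\qquad\chi_iE\chi_j=0\ \text{ if }i,j\ge T+1.
\end{equation}
Fix $\sigma_0=\sigma_0(n,s)\in(0,n/2)$ so small that, for $\sigma=0$ and $\eta=\sigma_0$, the operator $L_0+E$ is still coercive on functions supported in $\{\omega_n\ge-1/2\}$. Let $\eps_1$ be given by Lemma \ref{stable}.

Throughout this section $\cO\subset\{t>0\}$ is an open subset of $Z$, and $\eps_j\ge0$, $j\in\mathbb Z$, are numbers whose sum $\eps$ does not exceed the constant $\eps_1$ just fixed. We assume that
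\begin{itemize}
\item[(i)] $\omega_n\ge-\eps_j$ on $\cO\cap Z_j$ for every $j$;
\item[(ii)] there is a smooth vector field $Y$ on $Z$, with $\|Y\|_{C^N(Z_j)}\le\eps_j$, such that the forward flow of $X=\partial_t+Y$ maps $\cO$ into itself.
\end{itemize}
Errors will be measured by
\[
\cR(v)=\sum_{i,j}\eps_je^{-|i-j|}\|\chi_iv\|_s^2\le C\eps\|v\|_{s,\infty}^2 .
\]

\begin{lemma}\label{rellich}
Let $\sigma_0\le\sigma\le n/2$, $v\in\Ho^s(\cO)$, $g\in H^{1-s}(Z)$, and $L_\sigma v=g$ in $\cO$. Then
\[
\|\partial_tv\|_{s-1}^2\le C\big(|\langle g,Xv\rangle|+\cR(v)\big).
\]
\end{lemma}

\begin{proof}
Write $L_\sigma=P+P_1$, where $P=\frac12(L_\sigma+L_{-\sigma})+C_0$ and $C_0$ is so large that $P\ge0$. Then $P_1=M\partial_t-C_0$ has order $2s-1$, where $M$ is the multiplier with symbol $M_k(\sigma,\tau)$. Since $Y^*=-Y-{\rm div}\,Y$, the operator $PY+Y^*P$ has order $2s$. Splitting $Y=\sum\chi_j^2Y$ and using \eqref{decay}, we get
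\begin{equation}\label{err}
|\langle(PY+Y^*P)v,v\rangle|+|\langle P_1v,Yv\rangle|\le C\cR(v).
\end{equation}

Let $v_\theta$ be $v$ transported by the flow of $X$ for time $\theta>0$, so that $\partial_\theta v_\theta=-Xv_\theta$. By (ii), $v-v_\theta\in\Ho^s(\cO)$. As $P$ is symmetric, nonnegative, and commutes with $\partial_t$,
\begin{align*}
2\langle g-P_1v,v-v_\theta\rangle&=2\langle Pv,v-v_\theta\rangle\ge\langle Pv,v\rangle-\langle Pv_\theta,v_\theta\rangle\\
&=\int_0^\theta\langle(PY+Y^*P)v_{\theta'},v_{\theta'}\rangle\,d\theta'.
\end{align*}
The last equality holds for test functions and extends to $H^s$ by continuity. Divide by $\theta$ and let $\theta\to0$. Since $(v-v_\theta)/\theta\to Xv$ in $H^{s-1}$, \eqref{err} gives
\[
\langle M\partial_tv,\partial_tv\rangle=\langle P_1v,\partial_tv\rangle\le\langle g,Xv\rangle+C\cR(v).
\]
It remains to apply \eqref{H1} to the Fourier transform of $\partial_tv$ in $t$.
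\end{proof}

\begin{lemma}\label{step}
There is $\eps_*=\eps_*(n,s)>0$ such that, if $\eps\le\eps_*$, then under the assumptions of Lemma \ref{rellich}
\begin{align}
\|v\|_{s,\infty}+\|\partial_tv\|_{s-1}&\le C\|g\|_{1-s,1},\label{sup}\\
(n/2-\sigma)\|v\|_s^2&\le C\big(\|g\|_{1-s}\|v\|_s+\cR(v)\big),\label{l2}
\end{align}
where $C=C(n,s)$.
\end{lemma}

\begin{proof}
Taylor's formula in $\tau$ gives $L_\sigma=A+B\partial_t+H\partial_t^2$. Here $A$ and $B$ act on the sphere with eigenvalues $\ell_k(\sigma)$ and $M_k(\sigma,0)$. By \eqref{asym}, the symbol of $H$ is $O(\Lambda^{2s-2})$. Hence, if $G(t)$ is bounded together with its derivatives,
\begin{equation}\label{ident}
\langle L_\sigma v,Gv\rangle=\int G\,\ell(\sigma)[v(t)]\,dt-\frac12\int G'M(\sigma,0)[v(t)]\,dt-\langle H\partial_tv,\partial_t(Gv)\rangle.
\end{equation}

Put $V=\|v\|_{s,\infty}$, $D=\|\partial_tv\|_{s-1}$, $F=\|g\|_{1-s,1}$, and take $G=G_j=\int_t^\infty\chi_j^2$. The left side of \eqref{ident} equals $\langle g,G_jv\rangle$. From \eqref{H1} and \eqref{H2} we obtain
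\[
\|\chi_jv\|_0^2\le C\big(FV+\eps V^2+D^2+DV\big).
\]
By Lemma \ref{rellich}, $D^2\le C(FV+\eps V^2)$. Finally, \eqref{asym} and \eqref{decay} give
\begin{align*}
c\|\chi_jv\|_s^2-C\|\chi_jv\|_0^2&\le\langle L_\sigma\chi_jv,\chi_jv\rangle=\langle g,\chi_j^2v\rangle+\langle[L_\sigma,\chi_j]v,\chi_jv\rangle\\
&\le CFV+CV\|\chi_jv\|_{s-1},
\end{align*}
whence $V^2\le CFV+C\sup_j\|\chi_jv\|_0^2$ by interpolation. The three estimates together yield $V^2+D^2\le C(FV+\eps V^2)$. As $V$ is finite, \eqref{sup} follows for small $\eps$.

With $G=1$, \eqref{ident}, \eqref{H2} and Lemma \ref{rellich} bound $(n/2-\sigma)\|v\|_0^2$ by the right side of \eqref{l2}. Since $c\|v\|_s^2\le\langle g,v\rangle+C\|v\|_0^2$, we get \eqref{l2}.
\end{proof}

For $\sigma=n/2$ the variational solution does not in general belong to $H^s(Z)$. We now remove this assumption.

\begin{proposition}\label{end}
Let $\eps\le\eps_*$, $e^{-nt/2}v\in\Ho^s(\cO)$, and $L_{n/2}v=g$ in $\cO$, where $\|g\|_{1-s,1}<\infty$. Then, for some $a\in\RR$,
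\begin{equation}\label{concl}
\|v\|_{s,\infty}\le C(n,s)\|g\|_{1-s,1},\qquad v(\cdot+j,\cdot)\to a\psi\ \text{ in }L^2_{\rm loc}(Z)\text{ as }j\to\infty.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $g=0$ for $t<-1$. Put $v^\sigma=e^{(\sigma-n/2)t}v$ and define $g^\sigma$ likewise, so that $L_\sigma v^\sigma=g^\sigma$ in $\cO$. We claim that $v^\sigma\in\Ho^s(\cO)$ for $0\le\sigma<n/2$.

Suppose this is known for some $\sigma$, and let $\sigma+\eta<n/2$. Then $w=\Phi_Tv^\sigma$ belongs to $\Ho^s(\cO)$ and satisfies $L_\sigma w=\Phi_Tg^\sigma-Ew$ in $\cO$. The norm $\|\Phi_Tg^\sigma\|_{1-s}$ is bounded as $T\to\infty$. If $\|w\|_s$ is also bounded, the claim follows for $\sigma+\eta$.

For $\sigma=0$ and $\eta=\sigma_0$ such a bound holds by coercivity. If $\sigma_0\le\sigma\le\sigma_1<n/2$, then \eqref{l2} and \eqref{E} give
\[
\|w\|_s^2\le C(\sigma_1)\big(\|\Phi_Tg^\sigma\|_{1-s}^2+\eta\|w\|_s^2+\cR(w)\big).
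\]
The coefficient of $\|\chi_iw\|_s^2$ in $\cR(w)$ tends to zero as $i\to\infty$. So all but finitely many nonzero terms of $\cR(w)$ can be absorbed, and the remaining ones do not depend on $T$ for large $T$. We therefore advance by a step $\eta$ depending only on $\sigma_1$, $n$, $s$. This proves the claim.

Apply \eqref{sup} to $v^\sigma$ and let $\sigma\to n/2$. We obtain the estimate in \eqref{concl}, and also $\partial_tv\in H^{s-1}(Z)$.

For compactly supported $G$, identity \eqref{ident} with $\sigma=n/2$ remains valid for $v$, as one sees by approximating $v$ by the functions $v^{\sigma'}$, $\sigma'\to n/2$. Take $G=G_j-G_i\ge0$, $i<j$, and put
\[
b_j=\frac12\int\chi_j^2\,M(n/2,0)[v(t)]\,dt\ge0 .
\]
Then
\[
b_j-b_i+\int G\,\ell(n/2)[v(t)]\,dt=\langle g,Gv\rangle+\langle H\partial_tv,\partial_t(Gv)\rangle.
\]
The right side tends to zero as $i\to\infty$, uniformly in $j$, because $\partial_t(Gv)$ is bounded in $H^{s-1}$ and $G$ is supported in $t\ge i-1$. By \eqref{H2} and the summability of $\eps_j$, the integral is at least $-o(1)$. Hence $b_j$ converges, and for $j=i+1$ the integral tends to zero.

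Consider a weak limit in $H^s_{\rm loc}$ of a subsequence of $v(\cdot+j,\cdot)$. It is independent of $t$, since $\partial_tv\in L^2$, and it belongs to $H^s[0]$ by (i). By lower semicontinuity, $\ell(n/2)$ is nonpositive on it. By Lemma \ref{ground} it equals $a\psi$, and $a^2M(n/2,0)[\psi]=2\lim b_j$. So there are at most two limit points. Consecutive translates differ by $o(1)$ in $L^2_{\rm loc}$, and therefore the whole sequence converges.
\end{proof}

\section{Local estimates and proofs of the theorems}

Condition \eqref{ext} provides a vector field as in (ii) only after $\Omega$ has become thick at some scale. At the preceding scales Poincar\'e's inequality takes its place.

\begin{proposition}\label{local}
There is $\eps_0=\eps_0(n,s)>0$ with the following property. Let $\Omega$ satisfy \eqref{ext}, $O\in\po$, $\nu_O=e_n$, and $\int_0^{e^8R}\beta(r)\,dr/r<\eps_0$. Suppose that $u\in\Ho^s(\Omega\cap B_R)$ and $(-\Delta)^su=r^{-s}g$ in $\Omega\cap B_R$, where $F=\|g\|_{1-s,1}<\infty$. Then $v=r^{-s}u$ satisfies \eqref{concl}.
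\end{proposition}

\begin{proof}
By dilation we may take $R=1$. Adding a small multiple of $r$ to $\beta$, we may also assume that $\beta>0$. Note that $\beta(e^7)\le\eps_0$. Let $\cO$ be the image of $\Omega\cap B_1$ in $Z$. By Lemma \ref{hardy}, $e^{-nt/2}v\in\Ho^s(\cO)$, and $L_{n/2}v=g$ in $\cO$.

\emph{Thin scales.} Let $\delta>0$ be small and $r_j=e^{2-j}$. Call an index $j\ge0$ thick if $\Omega\cap B_{r_j}$ contains a ball of radius $\delta r_j$, and thin otherwise. If $j$ is thin, each $x\in\Omega$ with $|x|\le e^{1-j}$ is within $\delta r_j$ of $\po$. By \eqref{ext}, a fixed portion of $B_{2\delta r_j}(x)$ then lies outside $\Omega$. Poincar\'e's inequality on these balls gives $\|\chi_jw\|_0\le C\delta\|\chi_jw\|_1$ for $w\in\Ho^s(\cO)$. By interpolation,
\begin{equation}\label{thin}
\|\chi_jw\|_{s-1/2}\le C\delta^{1/(2s)}\|\chi_jw\|_s .
\end{equation}

Let $T\ge-1$ be an integer such that all $j$ with $0\le j\le T$ are thin. Take $\sigma=0$, $\eta=n/2$ in \eqref{E}, and put $w=\Phi_Te^{-nt/2}v$. Then $(L_0+E)w=\Phi_Te^{-nt/2}g$ in $\cO$. By \eqref{E} with $a=s-1/2$ and by \eqref{thin},
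\[
|\langle Ew,w\rangle|\le C\delta^{1/(2s)}\|w\|_s^2 .
\]
Fix $\delta=\delta(n,s)$ so small that this term is absorbed by the coercivity of $L_0$. Then $\|w\|_s\le CF$.

If all indices are thin, we let $T\to\infty$ and get $\|v\|_s\le CF$, so that \eqref{concl} holds with $a=0$. Otherwise let $T+1$ be the first thick index. The bound for $w$ gives
\begin{equation}\label{rough}
\|\chi_jv\|_s\le CF\,e^{n(j-T)_+/2}\quad\text{for all }j.
\end{equation}

\emph{The vector field.} Put $\rho=r_{T+1}$ and choose $B_{\delta\rho}(z)\subset\Omega\cap B_\rho$. Let $\tilde\beta(r)=\int\chi^2(y)\beta(re^{1+y})\,dy$. Then $\tilde\beta\ge\beta$, and the derivatives of $\tilde\beta$ in $\log r$ of order at most $N$ are $O(\beta(e^2r))$. For $0<|x|<\rho$ set
\[
X(x)=-x+\frac4{\delta\rho}\,|x|\,\tilde\beta(|x|)\,(z-x).
\]
Let $x\in\po\cap B_\rho$, $x\ne O$. Apply \eqref{ext} at $x$ to the points $O$ and $z-\delta\rho\nu_x$ of $\overline\Omega$. If $\eps_0\le\delta/4$, this gives
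\[
-x\cdot\nu_x\ge-|x|\beta(|x|),\qquad(z-x)\cdot\nu_x\ge\delta\rho-2\rho\beta(2\rho)\ge\delta\rho/2 .
\]
Hence $X(x)\cdot\nu_x>0$. If a trajectory starting in $\Omega$ first reached $\po$ at $x$, the points $x-\theta X(x)+o(\theta)$ would lie in $\Omega$ for small $\theta>0$. This contradicts \eqref{ext}.

On the cylinder $X=\partial_t+Y$. Cut $Y$ off in $T-1<t<T$, so that it vanishes for $t\le T-1$. Then $\|Y\|_{C^N(Z_j)}\le\eps_j$, where $\eps_j=C\delta^{-1}\beta(e^{3-j})$ for $j\ge T-2$ and $\eps_j=0$ otherwise. For small $\eps_0$ we have $\sum\eps_j\le C\delta^{-1}\eps_0\le\eps_*$, and $t$ increases along the flow. Thus, after a shift in $t$, the set $\cO^+=\cO\cap\{t>T\}$ satisfies (i) and (ii).

\emph{Conclusion.} Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le T+1$ and to $1$ for $t\ge T+2$. Then
\[
L_{n/2}(\vartheta v)=\vartheta g+[L_{n/2},\vartheta]v\quad\text{in }\cO^+ .
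\]
The operator $\chi_i[L_{n/2},\vartheta]\chi_j$ vanishes unless $\min(i,j)\le T+2$ and $\max(i,j)\ge T+1$. By \eqref{decay}, its norm from $H^s$ to $H^{1-s}$ is $O(e^{-(n+s)(j-i)})$ for $j\ge i$, and $O(e^{-s(i-j)})$ for $j<i$. Together with \eqref{rough} this yields $\|[L_{n/2},\vartheta]v\|_{1-s,1}\le CF$. Proposition \ref{end} now applies to $\vartheta v$, and $(1-\vartheta)v$ is controlled by \eqref{rough}.
\end{proof}

We shall also need the standard interior estimate. If $(-\Delta)^sU=f$ in $B_1$ and $\max\{1,n/s\}<p<\infty$, then
\begin{equation}\label{int}
\|U\|_{C^s(B_{1/2})}\le C\Big(\|f\|_{L^p(B_1)}+\int_{\RR^n}\frac{|U(y)|\,dy}{(1+|y|)^{n+2s}}\Big).
\end{equation}
It follows, after cutting off $U$, from local $L^p$ regularity for elliptic pseudodifferential operators and the embedding $H^{2s}_p\subset C^s$.

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $p<\infty$. Since $p>1$ and $1/p<s/n\le1/2+(s-1)/n$, the space $L^p$ embeds locally in $H^{1-s}$. In particular, the solution exists and $\|u\|_{H^s}\le C\|f\|_{L^p}$.

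Fix $R$ as in Proposition \ref{local}. Let $Q\in\po$, and choose coordinates with $Q=O$, $\nu_Q=e_n$. Take $\zeta\in C_0^\infty(B_R)$ equal to $1$ on $B_{R/2}$. Then
\[
(-\Delta)^s(\zeta u)=\zeta f+[(-\Delta)^s,\zeta]u\quad\text{in }\Omega .
\]
The commutator is bounded by $C\|u\|_{H^s}$ both in $H^{1-s}(\RR^n)$ and in $L^\infty(B_{R/4})$, and it may be cut off outside $B_{2R}$. Also,
\[
\|\chi_jr^s\zeta f\|_{1-s}\le C\|\chi_jr^s\zeta f\|_{L^p(Z)}\le Ce^{-j(s-n/p)}\|f\|_{L^p}.
\]
So Proposition \ref{local} applies to $\zeta u$ with $F\le C\|f\|_{L^p}$. Summing over annuli, we find
\begin{equation}\label{growth}
\rho^{-n}\int_{B_\rho(Q)}|u|^2\,dy\le C\rho^{2s}\|f\|_{L^p}^2
\end{equation}
for $\rho\le R/2$. For larger $\rho$ this follows from the energy estimate.

Given $x\in\Omega$, use \eqref{growth} at a nearest boundary point and apply \eqref{int} to $U(y)=d(x)^{-s}u(x+d(x)y)$. We get $\|U\|_{C^s(B_{1/2})}\le C\|f\|_{L^p}$. Hence
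\[
|\nabla^ju(x)|\le Cd(x)^{s-j}\|f\|_{L^p}\quad\text{for integers }0\le j\le s,
\]
and the $C^s$ seminorm of $u$ on $B_{d(x)/2}(x)$ is at most $C\|f\|_{L^p}$. These bounds imply \eqref{main}.

Finally, the functions $e^{js}u(Q+e^{-j}y)$ are locally equicontinuous by \eqref{main}. By \eqref{concl} they converge to $a_Q(y\cdot\nu_Q)_+^s$ in $L^2_{\rm loc}(\RR^n\setminus\{O\})$. The convergence is therefore uniform on $\{1\le|y|\le e\}$, which is \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By dilation, let $R=1$. Take $\zeta\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. In $\Omega$ we have $\Delta^m(\zeta u)=[\Delta^m,\zeta]u$. This distribution is supported in $\{1\le|y|\le2\}$. By Caccioppoli's inequality its norm in $H^{1-m}(\RR^n)$ is at most $CI$, where $I=\|u\|_{L^2(B_5\setminus B_{1/2})}$.

Let $x\in\Omega\cap B_{1/5}$ and let $Q$ be a nearest boundary point, so that $|Q|<2/5$. Proposition \ref{local}, applied to $\zeta u$ in $B_3(Q)$, gives
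\[
\rho^{-n}\int_{B_\rho(Q)}|\zeta u|^2\,dy\le C\rho^{2m}I^2\quad\text{for all }\rho>0,
\]
with $C=C(m,n)$. The rescaled estimate \eqref{int} now yields $|\nabla^mu(x)|\le CI$.
\end{proof}

\end{document}
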